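# A short proof of the multiplicity one theorem for $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$

Claude

*Autonomous unpublished manuscript*

## Summary

We give a new proof that conjugation invariance under $\mathrm{GL}_n(F)$ forces a distribution on $\mathrm{GL}_{n+1}(F)$ to be symmetric. The proof works over every local field $F$. It replaces Harish-Chandra descent and the analysis of conjugacy classes by one lemma, which is proved by deleting a row and a column of a matrix.

## 0. Introduction

A basic question about an irreducible representation of a group is whether its restriction to a subgroup is multiplicity free. Gelfand and Kazhdan showed how to deduce such a property from a symmetry of invariant distributions. For general linear groups, the required symmetry is the following.

**Theorem A.** *Let $F$ be a local field, and embed $\mathrm{GL}_n(F)$ in $\mathrm{GL}_{n+1}(F)$ as the upper left block. If a distribution on $\mathrm{GL}_{n+1}(F)$ is fixed under conjugation by $\mathrm{GL}_n(F)$, then it is fixed under transposition.*

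No growth condition is imposed on the distribution. The theorem implies that $\dim\mathrm{Hom}_{\mathrm{GL}_n(F)}(\pi,\rho)\le 1$ for irreducible admissible smooth representations $\pi$ and $\rho$ of the two groups; see [Gou, Chapter 2].

In characteristic zero, Theorem A is the main result of Gourevitch's thesis [Gou]. It was first proved in [AGRS] for non-Archimedean $F$, and in [AG2] and [SZ] for Archimedean $F$. Positive characteristic is due to Mezer [Mez1, Mez2]. Only the proof given here is new.

### 0.1. The technique

One has to rule out an invariant distribution on the space of triples (matrix $A$, column $v$, row $\phi$) that changes sign under transposition. By induction on $n$, it is supported on $\phi v=0$.

Our Key Lemma concerns invariant distributions for which the condition $\phi v=0$ survives two operations: Fourier transform in $A$, and multiplication of $\phi$ by polynomials in $A$. It says that they cannot have positive degree of homogeneity in $\phi$. On the other hand, Fourier transform in $(v,\phi)$ exchanges the degrees $d$ and $n-d$. This gives a contradiction.

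To prove the Key Lemma we allow several columns $v_1,\dots,v_r$. Where all of them vanish, invariance under scalars gives the result. Where one of them does not vanish, we make it the last basis vector and apply Fourier transform in the last row of $A$. This gives the same problem with a smaller matrix and one more column.

### 0.2. Remarks on earlier proofs

The proofs cited above all treat the conjugacy classes of $A$ one at a time.

- The proof in [AGRS] uses Bernstein's localization principle, Harish-Chandra descent, a reduction to Jordan blocks and the Weil representation. Mezer extends its analysis to classes that need not be nilpotent.
- The proofs in [AG2] and [Gou] use Luna slices and the integrability theorem for $D$-modules, or its $p$-adic analog from [Aiz].
- The proof in [SZ] uses descent, separate arguments for distinguished and non-distinguished nilpotent orbits, and a rigidity theorem for the Fourier transform.

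We need none of these tools, apart from one $\mathfrak{sl}_2$ identity in the Archimedean case. The classical results that we quote are stated in subsection 1.3.

Several ideas are borrowed.

- Section 2 follows [RS] and [AGRS, §2].
- Automorphisms that multiply $v$ and $\phi$ by functions of $A$ are used in [Mez1].
- Fixing a vector, applying Fourier transform and lowering the dimension is in the spirit of [Ber].
- Playing homogeneity against Fourier transform goes back to Harish-Chandra and [JR].
- Lemmas 3.4 and 3.5 are essentially special cases of results of [AG1]. We prove them directly.
- Equation (3) below appears in [AG2], and the induction on words that follows it resembles one in [Nak, Chapter 2]. Proposition 3.6 was suggested by work on quantum Hamiltonian reduction [MN, Los].

To our knowledge, the Key Lemma and its use here are new.

### 0.3. Structure of the paper

Section 1 collects the tools. Section 2 linearizes the problem and applies the induction hypothesis. Section 3 deduces the theorem from the Key Lemma, which is proved in section 4.

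## 1. Tools

### 1.1. Conventions

- We fix a non-trivial additive character $\psi$ of $F$, and use self-dual measures and the normalized absolute value. For Archimedean $F$ we take $\psi(x)=\exp(\mathrm i\,\mathrm{Tr}_{F/\mathbb R}\,x)$.
- For a vector space $E$, we write $\mathcal S(E)$ for the Schwartz space and $\mathcal S^*(E)$ for the tempered distributions. For non-Archimedean $F$ every distribution is tempered.
- Maps act on distributions by push-forward. Haar measure identifies distributions with generalized functions. Invariance under a linear map $g$ then reads $\xi(gx)=|\det_E g|^{-1}\xi(x)$.
- A polynomial $p$ **kills** $\xi$ if $p\xi=0$ (Archimedean $F$), or if $p$ vanishes on $\mathrm{Supp}\,\xi$ (non-Archimedean $F$). Such polynomials form an ideal. The property is unaffected by Fourier transform in variables on which $p$ does not depend.
- For $F=\mathbb C$, polynomials and the derivatives $\partial/\partial x$ are holomorphic.
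- Elements of $V=F^m$ are columns, elements of $V^*$ are rows, and $e$ is the last basis vector. An element $g\in\mathrm{GL}(V)$ acts on matrices, columns and rows by $gAg^{-1}$, $gv$ and $\phi g^{-1}$.

### 1.2. Frobenius descent

We need only the following elementary form of this standard tool (cf. [Ber]).

**Lemma 1.1.** *Let $G=\mathrm{GL}(V)$ act linearly on $E$, and put $\omega(g)=|\det_E g|^{-1}$. Let $N\subset E$ be a submanifold such that the action map $\mathrm{act}:G\times N\to E$ is a submersion. For every invariant distribution $\xi$ on $E$ there is a unique generalized function $\xi|_N$ on $N$ with $\mathrm{act}^*\xi=\omega\otimes\xi|_N$. Moreover:*

1. *$\xi|_N=0$ if and only if $\xi$ vanishes on the open set $GN$.*
2. *If $gN=N$, then $\xi|_N(gx)=\omega(g)\,\xi|_N(x)$.*
3. *If an invariant polynomial kills $\xi$, its restriction kills $\xi|_N$.*
4. *Suppose that $E=W\times V$ as a representation, $N=W\times\{e\}$, and $\xi$ is tempered. Then $\xi|_N$ is tempered. Restriction commutes with the transpose of any continuous operator on $\mathcal S(W)$ that commutes with $G$.*

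*Proof.* The generalized function $\omega^{-1}\mathrm{act}^*\xi$ is invariant under left translations, so it is constant along $G$. This defines $\xi|_N$. Part 1 holds because pullback by a surjective submersion is injective. Parts 2 and 3 are immediate from the definition.

For part 4, given $v$ with $v_m\ne0$, let $g_v$ be the identity matrix with its last column replaced by $v$. Every $g$ with $ge=v$ has the form $g_vh$ with $he=e$. Hence the definition and part 2 give $\xi(g_vw,v)=\omega(g_v)\xi|_N(w)$. Choose $\theta\in C_c^\infty(\{v_m\neq0\})$ with $\int\theta(v)|v_m|^{-1}dv=1$. Then
$$\langle\xi|_N,\alpha\rangle=\langle\xi,\ \theta(v)\,\alpha(g_v^{-1}w)\rangle .$$
Both assertions follow from this formula. ∎

### 1.3. Classical facts

These are used only for Archimedean $F$, together with the Nullstellensatz.

**Fact 1.2** ([Hör, §2.3]). A tempered distribution supported on the zero set of a polynomial is killed by a power of that polynomial. A tempered distribution on $E_1\times E_2$ supported on $\{0\}\times E_2$ is a finite sum of tensor products of derivatives of $\delta_0$ with distributions on $E_2$.

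**Fact 1.3** (Hilbert, Weyl; see [Pro, §12] for the generators). Algebraic representations of $\mathrm{GL}_n(\mathbb C)$ are completely reducible. The algebra of invariants of several matrices, columns and rows is generated by finitely many functions of the form $\mathrm{tr}\,P$ or $(\text{row})P(\text{column})$, where $P$ is a possibly empty word in the matrices.

## 2. Linearization and the induction hypothesis

Let $V=F^n$, $G=G_n=\mathrm{GL}(V)$ and $X=X_n=\mathfrak{gl}(V)\times V\times V^*$. Put
$$\sigma(A,v,\phi)=(A^t,\phi^t,v^t).$$
Call a distribution on $X$ **odd** if it is $G$-invariant and $\sigma$ multiplies it by $-1$.

**Theorem 2.1.** *Every odd distribution on $X_n$ is zero.*

Testing against products of functions gives the same statement on the product of $X_n$ with any manifold on which $G$ and $\sigma$ act trivially.

*Proof that Theorem 2.1 implies Theorem A.* Let $\xi$ be a $G_n$-invariant distribution on $G_{n+1}$, and let $\theta\in C_c^\infty(F^\times)$. The support of $(\theta\circ\det)(\xi-\xi^t)$ is closed in $\mathfrak{gl}_{n+1}(F)=X_n\times F$. Its extension by zero is odd, so it vanishes. Since $\theta$ is arbitrary, $\xi=\xi^t$. ∎

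We prove Theorem 2.1 by induction. For $n=0$ the map $\sigma$ is the identity and there is nothing to prove. From now on $n\ge1$, and the theorem is assumed for $n-1$.

**Proposition 2.2.** *Every odd distribution $\xi$ on $X$ is supported on $\{\phi v=0\}$.*

*Proof.* Let $N=\{(A,e,\lambda e^t):\lambda\in F^\times\}$. The action map $G\times N\to X$ is a submersion with image $\{\phi v\ne0\}$, and
$$\sigma(\mathrm{act}(g,A,\lambda))=\mathrm{act}(\lambda (g^t)^{-1},A^t,\lambda).$$
Here $\omega=1$. Thus $\xi|_N$ is $G_{n-1}$-invariant and changes sign under $A\mapsto A^t$. Since $N\cong X_{n-1}\times F\times F^\times$, the induction hypothesis gives $\xi|_N=0$. Apply Lemma 1.1(1). ∎

**Notation 2.3.** Let $L_{\rm odd}$ be the space of tempered odd distributions on $X$. Let $\mathcal F$ be the Fourier transform in $A$, with kernel $\psi(\mathrm{tr}\,AA_1)$. Let $\Phi$ be the Fourier transform in $(v,\phi)$, with kernel $\psi(\phi v_1+\phi_1v)$. Both commute with $G$ and $\sigma$, so both are automorphisms of $L_{\rm odd}$.

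## 3. Reduction to the Key Lemma

### 3.1. Formulation

In this subsection $V=F^m$ with $0\le m\le n$. Consider the space
$$E=\mathfrak{gl}(V)\times V^r\times V^*\times Y$$
with coordinates $(A,v_1,\dots,v_r,\phi,y)$. Here $r\geq1$, and $Y$ is a finite-dimensional vector space on which $\mathrm{GL}(V)$ acts trivially. We define an operator $D$ and a set of operators $\mathcal K$ on $\mathcal S^*(E)$, and a set $\Lambda\subset\mathbb C$.

- **Non-Archimedean $F$.** Fix a uniformizer $\varpi$, and let $D$ be the push-forward under $\phi\mapsto\varpi\phi$. If $f\in F[x]$ is irreducible of degree $n+1$, then $f(A)$ is invertible for every $A$. Let $K_f$ be the push-forward under the homeomorphism $\phi\mapsto\phi f(A)$. Let $\mathcal K$ be the set of all these $K_f$, and put $\Lambda=\{1\}$.
- **Archimedean $F$.** We use the infinitesimal versions
$$D=\sum_j\frac{\partial}{\partial\phi_j}\circ\phi_j,\qquad K=\sum_j\frac{\partial}{\partial\phi_j}\circ(\phi A)_j .$$
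Put $\mathcal K=\{K\}$ and $\Lambda=\{0,-1,-2,\dots\}$.

These operators commute with $\mathrm{GL}(V)$, as does the Fourier transform $\mathcal F$ in $A$.

**Definition 3.1.** A subspace $L\subset\mathcal S^*(E)$ is **good** if its elements are $\mathrm{GL}(V)$-invariant, they are killed by $\phi v_1,\dots,\phi v_r$, and $\mathcal K$ preserves $L$.

**Lemma 3.2 (Key Lemma).** *Suppose that $L$ and $\mathcal FL$ are both good. Then for each $\xi\in L$ there is a non-zero polynomial $p$, with all its roots in $\Lambda$, such that $p(D)\xi=0$.*

In the rest of this section we deduce Theorem 2.1 from the case $E=X$.

### 3.2. The non-Archimedean case

**Proposition 3.3.** *The space $L_{\rm odd}$ is good.*

*Proof.* By Proposition 2.2, we need only show that $\sigma K_f\xi=-K_f\xi$ for odd $\xi$. For $x=(A,v,\phi)$ put $\gamma(x)=f(A)\in G$, and consider the homeomorphism
$$\Gamma(x)=\gamma(x)\cdot x=(A,\ f(A)v,\ \phi f(A)^{-1}).$$
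Both $\sigma K_f\sigma$ and $K_f\Gamma$ are the push-forward under $v\mapsto f(A)v$. So it suffices to prove $\Gamma\xi=\xi$.

Let $\alpha\in\mathcal S(X)$, and let $C\subset G$ be a compact open subgroup fixing $\alpha$. Normalize the bi-invariant Haar measure of $G$ so that $C$ has volume one. Then
$$
\begin{aligned}
\langle\xi,\alpha\circ\Gamma\rangle
&=\int_G\langle\xi,\ 1_C(\gamma(x)h^{-1})\,\alpha(hx)\rangle\,dh\\
&=\int_G\langle\xi,\ 1_C(h^{-1}\gamma(x))\,\alpha(x)\rangle\,dh
=\langle\xi,\alpha\rangle .
\end{aligned}
$$
The middle equality is the substitution $x\mapsto h^{-1}x$. It uses the invariance of $\xi$ and the identity $\gamma(h^{-1}x)=h^{-1}\gamma(x)h$. Both functions of $(h,x)$ are locally constant with compact support, so $\xi$ commutes with the integrals. ∎

*Proof of Theorem 2.1 for non-Archimedean $F$.* Suppose $L_{\rm odd}\ne0$. The operator $D$ preserves this space. Indeed, $\sigma D\sigma$ is the push-forward under $v\mapsto\varpi v$, which agrees with $D$ on distributions invariant under scalars.

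Since $\mathcal FL_{\rm odd}=L_{\rm odd}$, the Key Lemma shows that $D-1$ is locally nilpotent on $L_{\rm odd}$. Choose a non-zero odd $\xi$ with $D\xi=\xi$, and put $\eta=\Phi\xi\in L_{\rm odd}$. Then
$$\eta(A,v,\phi)=(\Phi D\xi)(A,v,\phi)=\eta(A,\varpi v,\phi)=\eta(A,v,\varpi\phi),$$
where the last equality is invariance under scalars. Hence $D\eta=|\varpi|^{-n}\eta$. This is impossible, since $\eta\neq0$ and $|\varpi|^{-n}\ne1$. ∎

### 3.3. The Archimedean case

For $s\in\mathbb R$, the diffeomorphism $(A,v,\phi)\mapsto(A,\exp(sA)v,\phi\exp(sA))$ commutes with $G$ and $\sigma$. By Proposition 2.2, the function $\phi\exp(2sA)v$ therefore vanishes on the support of any odd distribution. Differentiating in $s$, we find that
$$\phi A^kv=0\ \text{ on the support of any odd distribution, for all }k\ge0. \tag{1}$$

**Lemma 3.4.** *If there is a non-zero odd distribution, then $L_{\rm odd}\neq0$.*

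*Proof.* Multiply by a suitable compactly supported smooth function of the characteristic polynomial of $A$. We get an odd $\xi\ne0$ on whose support the eigenvalues of $A$ are bounded. We show that $\xi$ is tempered.

Fix a Euclidean norm on $X$. Let $S$ be the compact set of unit vectors $(A,v,\phi)$ such that $A$ is nilpotent and all $\phi A^kv$ vanish. By (1), as $x\to\infty$ in $\mathrm{Supp}\,\xi$, all limit points of $x/\|x\|$ lie in $S$.

The orbit of any point of $S$ has $0$ in its closure. To see this, choose a basis in which $A$ is strictly upper triangular and whose first $l$ vectors span $F[A]v$. Then $\phi$ vanishes on these vectors. Apply $\mathrm{diag}(\varepsilon^{\,l-j+1/2})_{j=1}^n$ and let $\varepsilon\to0^+$.

Consequently finitely many open cones $\{x:\|g_jx\|<\|x\|/2\}$, with $g_j\in G$, cover $S$. Take a partition of unity near $S$ on the sphere, extend it homogeneously, and cut it off in a large ball. This gives smooth functions $\theta_0,\dots,\theta_N$ with bounded derivatives and with sum $1$ near $\mathrm{Supp}\,\xi$. The function $\theta_0$ is supported in a ball $\|x\|\le\rho$, and each other $\theta_j$ is supported in the $j$-th cone. For a test function $\alpha$ put
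$$\Pi\alpha=\theta_0\alpha+\sum_{j\ge1}(\theta_j\alpha)\circ g_j^{-1}.$$
By invariance, $\langle\xi,\Pi\alpha\rangle=\langle\xi,\alpha\rangle$.

Let $k$ be the order of $\xi$ near the ball of radius $\rho$. The operator $\Pi$ has a finite norm $C_1$ with respect to the $C^k$ norm. If $\alpha$ is supported in the ball of radius $2^j\rho$, then $\Pi^j\alpha$ is supported in the ball of radius $\rho$. Hence
$$|\langle\xi,\alpha\rangle|\le C_0C_1^{\,j}\|\alpha\|_{C^k}.$$
This bound is polynomial in the radius, so a dyadic partition of unity shows that $\xi$ is tempered. ∎

**Lemma 3.5.** *If $L_{\rm odd}\ne0$, it contains an eigenvector of $D$ with a positive eigenvalue.*

*Proof.* Put $q=\phi v$, $\Delta=\sum_j\partial^2/\partial v_j\partial\phi_j$ and $h=[\Delta,q]$. The operators $q,h,-\Delta$ form an $\mathfrak{sl}_2$-triple that preserves $L_{\rm odd}$. Invariance under scalars gives $h=2D-n$ on this space.

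By (1) and Fact 1.2, $q$ is locally nilpotent on $L_{\rm odd}$. Conjugating by $\Phi$ shows that $\Delta$ is too. Choose $\xi\ne0$ with $q\xi=0$, and $k$ with $\Delta^k\xi=0$. The commutation relations give
$$0=q^k(-\Delta)^k\xi=k!\,h(h-1)\cdots(h-k+1)\xi .$$
Thus $h$ has an eigenvector with an eigenvalue $j\ge0$. On it $D$ acts by $(n+j)/2>0$. ∎

Let $\mathcal W$ be the complex algebra generated by the coordinates on $X$ and the partial derivatives with respect to them.

**Proposition 3.6.** *Let $\xi\in L_{\rm odd}$ satisfy $D\xi=d\xi$, and let $M$ be the space of $G$-invariant elements of $\mathcal W\xi$. Then $D-d$ is diagonalizable on $M$, and its eigenvalues form a set of integers bounded above.*

*Proof.* Filter $\mathcal W$ by giving each generator degree one. The associated graded algebra is the polynomial ring
$$\mathcal O=\mathbb C[A,B,v,u,\phi,w],$$
where $B_{jk}$, $u_j$, $w_j$ are the leading terms of $\partial/\partial A_{kj}$, $\partial/\partial\phi_j$, $\partial/\partial v_j$. Under $G$, the variables $B$, $u$, $w$ transform as a matrix, a column and a row. Let $I\subset\mathcal O$ be the ideal spanned by the leading terms of the operators that annihilate $\xi$, and let $\Sigma$ be its zero set.

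*Step 1. The following equations hold on $\Sigma$:*
$$\phi(\mathrm iB-sA)^kv=0\qquad(k\ge0,\ s\in\mathbb R), \tag{2}$$
$$[A,B]=u\phi-vw. \tag{3}$$

Let $U$ be multiplication by $\psi(s\,\mathrm{tr}(A^2)/2)$ followed by $\mathcal F$. Then $U\xi\in L_{\rm odd}$, so a power of $\phi A^kv$ kills $U\xi$. Since $U^{-1}A_{jl}U=\mathrm i\,\partial/\partial A_{lj}-sA_{jl}$, we obtain (2).

Each $Z\in\mathfrak{gl}(V)$ gives an operator that annihilates $\xi$; for $F=\mathbb C$ we take its holomorphic part. Its leading term is
$$\mathrm{tr}([Z,A]B)+wZv-\phi Zu=\mathrm{tr}\,Z([A,B]+vw-u\phi).$$
This gives (3).

*Step 2. For every word $P$ in $A$ and $B$, the function $\phi Pv$ vanishes on $\Sigma$.*

We use induction on the length $k$ of $P$. If $P_1$ and $P_2$ have total length $k-2$, then (3) and the induction hypothesis give
$$\phi P_1[A,B]P_2v=(\phi P_1u)(\phi P_2v)-(\phi P_1v)(wP_2v)=0 .$$
So at a given point of $\Sigma$, and for words of length $k$, the value of $\phi Pv$ depends only on the number $j$ of letters $A$. Call it $\mu_j$. Equation (2) says that $\sum_j\binom kj\mathrm i^{k-j}(-s)^j\mu_j=0$ for all real $s$. Hence every $\mu_j$ is zero.

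*Step 3. The bound.*

Give the variables $\phi_j$ weight $1$, the $u_j$ weight $-1$, and all others weight $0$. The space $\mathcal W\xi$ is filtered by finite-dimensional algebraic representations of $G$, on which $D$ is diagonalizable. The associated graded space is $\mathcal O/I$, where $D-d$ acts by the weight.

The group $G$ is Zariski dense in $\mathrm{GL}_n(\mathbb C)$, so Fact 1.3 applies. By complete reducibility, the eigenvalues of $D-d$ on $M$ are the weights of $(\mathcal O/I)^G$, and this algebra is a quotient of $\mathcal O^G$. Among the finitely many generators in Fact 1.3, only those of the form $\phi Pv$ have positive weight. They are nilpotent modulo $I$, by Step 2 and the Nullstellensatz. Hence the weights are bounded above. ∎

*Proof of Theorem 2.1 for Archimedean $F$.* Suppose the theorem fails. Lemmas 3.4 and 3.5 give a non-zero $\xi\in L_{\rm odd}$ with $D\xi=d\xi$ and $d>0$. Let $L$ be the eigenspace of $D$ in $M$ with the largest eigenvalue $d_{\max}$. Since $\xi\in M$, we have $d_{\max}>0$.

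Multiplication by $\phi v$ preserves $M$ and raises the eigenvalue by one, so it kills $L$. The operators $K$ and $\mathcal F^{-1}K\mathcal F$ are $G$-invariant elements of $\mathcal W$ that commute with $D$, so they preserve $L$. Thus $L$ and $\mathcal FL$ are good. The Key Lemma gives $d_{\max}\le0$, a contradiction. ∎

## 4. Proof of the Key Lemma

We return to the notation of subsection 3.1, with $F$ any local field. The proof is by induction on $m$, for all $r$ and $Y$ at once. If $m=0$, then $D=1$ in the non-Archimedean case and $D=0$ in the Archimedean case, as required.

### 4.1. Deleting a row and a column

Let $m\geq1$ and fix $i\in\{1,\dots,r\}$. Write $V=V'\oplus Fe$ with $V'=F^{m-1}$, and correspondingly
$$A=\begin{pmatrix}A'&b\\ c&a\end{pmatrix},\qquad \phi=(\phi',z),\qquad v_j=\begin{pmatrix}v_j'\\ t_j\end{pmatrix}.$$
For an invariant $\xi\in\mathcal S^*(E)$, let $\xi^\flat$ be its restriction to $\{v_i=e\}$. By Lemma 1.1(4), $\xi^\flat$ is tempered, and restriction commutes with $D$, $\mathcal K$ and $\mathcal F$.

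Let $R\xi$ be the Fourier transform of $\xi^\flat$ in the row $c$. The dual variable is a column $\hat c\in V'$, and the kernel is $\psi(c\hat c)$. Thus $R\xi$ is a tempered distribution on
$$E'=\mathfrak{gl}(V')\times(V')^{r+1}\times(V')^*\times Y'.$$
The $r+1$ columns are $b$, $\hat c$ and the $v_j'$ with $j\ne i$. The coordinates on $Y'$ are $y$, $a$, $z$ and the $t_j$ with $j\neq i$. We denote the operators attached to $E'$ by $D'$, $\mathcal K'$ and $\mathcal F'$. By Lemma 1.1(1),
$$R\xi=0\iff\xi\text{ vanishes on }\{v_i\neq0\}. \tag{4}$$

**Proposition 4.1.** *If $L$ and $\mathcal FL$ are good, then so are $RL$ and $\mathcal F'RL$. Moreover, $R\,p(D)\xi=p(D')R\xi$ for every $\xi\in L$ and every polynomial $p$.*

*Proof.* In Steps 1–3 we use only that $L$ is good. Let $\xi\in L$.

*Step 1. $R\xi$ is $\mathrm{GL}(V')$-invariant.*

Invariance on $E$ means that $\xi(gx)=|\det g|^{1-r}\xi(x)$. By Lemma 1.1(2), $\xi^\flat$ obeys the same rule for $g\in\mathrm{GL}(V')$. The substitution $c\mapsto cg^{-1}$ in the Fourier integral contributes a factor $|\det g|^{-1}$. Hence $(R\xi)(gx)=|\det g|^{1-(r+1)}(R\xi)(x)$, which is invariance on $E'$.

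*Step 2. $R\xi$ is killed by $\phi'b$ and by $\phi'v_j'$ for $j\ne i$.*

We first show that $\phi A^kv_i$ kills $L$ for every $k\geq0$. For Archimedean $F$ this follows by induction from
$$[K,\phi A^kv_i]=\phi A^{k+1}v_i .$$
For non-Archimedean $F$, the polynomial $\phi v_i$ kills $K_f\xi$, so $\phi f(A)v_i$ kills $\xi$. The Eisenstein polynomials form a non-empty open set of monic polynomials of degree $n+1$. Hence the allowed $f$ span all polynomials of degree at most $n+1$. The Cayley–Hamilton theorem then gives all $k$.

By Lemma 1.1(3), every $\phi A^ke$ kills $\xi^\flat$, and so does every $\phi v_j$. In particular, $\xi^\flat$ is killed by
$$\phi e=z,\qquad \phi Ae=\phi'b+za,\qquad \phi v_j=\phi'v_j'+zt_j .$$
So it is killed by $\phi'b$ and $\phi'v_j'$. These do not involve $c$, so they also kill $R\xi$.

*Step 3. On $L$, the map $R$ intertwines $p(D)$ with $p(D')$, and each operator of $\mathcal K$ with its counterpart in $\mathcal K'$.*

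The primed operators commute with Fourier transform in $c$. So it suffices to compare primed and unprimed operators on $\xi^\flat$.

Let $F$ be non-Archimedean. On the support of $\xi^\flat$, the last coordinate of each $\phi A^k$ vanishes by Step 2. By induction on $k$, we have $\phi A^k=(\phi'(A')^k,0)$ there. Thus the homeomorphisms defining $K_f$ and $K_f'$ agree on the support, and $K_f\xi^\flat=K_f'\xi^\flat$.

Let $F$ be Archimedean. Then
$$K-K'=\sum_{j<m}\frac{\partial}{\partial\phi_j}\circ c_jz+\frac{\partial}{\partial z}\circ\phi Ae ,$$
which annihilates $\xi^\flat$ by Step 2.

In both cases $D$ and $D'$ agree on the space of distributions killed by $z$, and $D'$ preserves that space. Hence $p(D)\xi^\flat=p(D')\xi^\flat$.

*Step 4. The column $\hat c$.*

Apply Steps 1–3 to $L$ and to $\mathcal FL$. They show that $RL$ and $R\mathcal FL$ satisfy all the conditions of Definition 3.1, except possibly that of being killed by $\phi'\hat c$. In block form,
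$$\mathrm{tr}\,AA_1=\mathrm{tr}\,A'A_1'+c_1b+cb_1+aa_1 .$$
Fourier inversion therefore gives
$$R\mathcal F=J\mathcal F'R,$$
where $J$ is Fourier transform in $a$ followed by the substitution $\eta(b,\hat c)\mapsto\eta(-\hat c,b)$.

Since $\phi'b$ kills $R\mathcal FL$, the polynomial $\phi'\hat c$ kills $J^{-1}R\mathcal FL=\mathcal F'RL$, and hence $RL$. So $RL$ is good.

It follows that $\mathcal F'RL$ consists of invariant distributions killed by all the required polynomials. It is preserved by $\mathcal K'$, because $R\mathcal FL$ is and $J$ commutes with $\mathcal K'$. So $\mathcal F'RL$ is good as well. ∎

### 4.2. End of the proof

Let $\xi\in L$. For each $i$, Proposition 4.1 and the induction hypothesis give a non-zero polynomial $p_i$, with roots in $\Lambda$, such that $R\,p_i(D)\xi=0$. By (4), $p_i(D)\xi$ vanishes on $\{v_i\ne0\}$. Since $D$ acts only in the variable $\phi$, the invariant distribution
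$$\eta=p_1(D)\cdots p_r(D)\,\xi$$
is supported on $\{v_1=\dots=v_r=0\}$. We now use its invariance under scalar matrices.

If $F$ is non-Archimedean, the scalar $\varpi^{-1}$ acts on this set by $\phi\mapsto\varpi\phi$. Hence $(D-1)\eta=0$.

If $F$ is Archimedean, put $D_v=\sum_x\frac{\partial}{\partial x}\circ x$, where $x$ runs over the coordinates of $v_1,\dots,v_r$. This operator commutes with $D$, and invariance under scalars gives $D\eta=D_v\eta$. By Fact 1.2, $\eta$ is a finite sum of derivatives of the delta function in these coordinates, tensored with distributions in the remaining ones. On each term $D_v$ acts by $-j$, where $j$ is the number of derivatives $\partial/\partial x$ in that term. Hence $D(D+1)\cdots(D+k)\eta=0$ for some $k$.

In both cases $\xi$ is annihilated by a non-zero polynomial in $D$ with roots in $\Lambda$. This proves the Key Lemma, and with it Theorem 2.1 and Theorem A. ∎
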